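# A short proof of the Bringmann–Kane inner product identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann and Kane related the regularized inner product of the $\xi$-images of two polar harmonic cusp forms to that of their images under the Bol operator. We show that the difference of the two integrands is the Laplacian of an explicit modular invariant function. Their theorem then follows from one application of Green's formula. The proof uses no Poincaré series and no special functions. It also gives the exact error term when their hypothesis on residues is dropped.

## 1. Introduction

### Definitions

Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$, let $k\ge1$ be an integer, and put $n=2k-2$. For $z=x+iy\in\mathbb H$ write $\partial=\partial/\partial z$, $\bar\partial=\partial/\partial\bar z$, and
$$
\xi F=2iy^{-n}\,\overline{\bar\partial F},\qquad \mathcal DF=D^{2k-1}F=(2\pi i)^{-n-1}\partial^{n+1}F .
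$$
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ put $(\phi|\gamma)(z)=(cz+d)^n\phi(\gamma z)$. This action preserves the space $V$ of complex polynomials of degree at most $n$.

Near $p\in\mathbb H$ we use the coordinate $w=w_p=(z-p)/(z-\bar p)$. The stabilizer $\Gamma_p$ of $p$ in $\mathrm{PSL}_2(\mathbb Z)$ acts on $w$ by rotations, and $\omega_p$ denotes its order.

A *polar harmonic cusp form* of weight $2-2k$ is a function $F$, real-analytic outside a closed discrete subset of $\mathbb H$, such that:

- $F|\gamma=F$ for all $\gamma\in\Gamma$;
- $\xi F$ is holomorphic away from the singularities (equivalently, $\Delta_{2-2k}F=0$);
- near each $p\in\mathbb H$ we have $F(z)=O(|z-p|^{-N})$ for some $N$;
- $F$ is bounded as $y\to\infty$.

Let $\mathbb S_{2k}$ be the space of meromorphic modular forms of weight $2k$ that vanish at $i\infty$, and let $S_{2k}$ be the subspace of holomorphic cusp forms. Given $u,v\in\mathbb S_{2k}$, let $p_1,\dots,p_L$ represent their poles modulo $\Gamma$. Choose a fundamental polygon $\mathcal F$ such that each $p_\ell$ is interior to $\Gamma_{p_\ell}\mathcal F$. The regularized inner product of Bringmann, Kane and von Pippich [BKvP] is
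$$
\langle u,v\rangle=\operatorname{CT}_{s=0}\int_{\mathcal F}u\,\bar v\,\prod_{\ell=1}^L|w_{p_\ell}|^{2s_\ell}\;y^n\,dx\,dy. \tag{1}
$$
Here CT is the constant term of the meromorphic continuation from the region where all $\operatorname{Re}s_\ell$ are large.

Call $u\in\mathbb S_{2k}$ *residue-free* if $\operatorname{Res}_{z=p}u(z)P(z)\,dz=0$ for all $p\in\mathbb H$ and $P\in V$.

**Theorem 1.** *Let $F,G$ be polar harmonic cusp forms of weight $2-2k$ such that $\xi F$ and $\xi G$ are residue-free elements of $\mathbb S_{2k}$. Then $\mathcal DF,\mathcal DG\in\mathbb S_{2k}$ and*
$$
\langle\xi F,\xi G\rangle=-C\,\langle\mathcal DG,\mathcal DF\rangle,\qquad C=\frac{(4\pi)^{4k-2}}{(2k-2)!^2}.
$$

This contains the main theorem of Bringmann and Kane [BK, Theorem 1.1], which assumes $k\ge2$ and $\xi F,\xi G\in\mathbb D_{2k}\perp S_{2k}$. To see this, write
$$u(z)=(z-\bar p)^{-2k}\sum_m c_p(m)w^m.$$
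By definition, $\mathbb D_{2k}$ is spanned by the $u\in\mathbb S_{2k}$ that are orthogonal to $S_{2k}$, have poles on at most one orbit $\Gamma p$, and satisfy $c_p(m)=0$ for $-n-1\le m\le-1$. The polynomials $P_j=(z-p)^j(z-\bar p)^{n-j}$, for $0\le j\le n$, form a basis of $V$, and
$$
uP_j\,dz=(p-\bar p)^{-1}\sum_m c_p(m)w^{m+j}\,dw .
$$
So all the residues of such a $u$ vanish at $p$. They also vanish at $\gamma p$, because $\gamma^*(uP\,dz)=u\cdot(P|\gamma)\,dz$. Hence every element of $\mathbb D_{2k}\perp S_{2k}$ is residue-free.

### Previous work

The only earlier proof I know is the one in [BK]. It reduces the identity to the case of elliptic Poincaré series and compares coefficients. It relies on:

- Petersson's spanning, orthogonality and coefficient theorems for meromorphic Poincaré series [P1, P2];
- the harmonic Poincaré series of Bringmann, Jenkins and Kane [BJK], their expansions in incomplete beta functions, and their images under $\xi$ and $\mathcal D$;
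- a formula for regularized inner products with Poincaré series [BK, Lemma 3.1], obtained by "a lengthy calculation" modelled on [BKvP].

Two ideas used below are well known. Computing inner products of $\xi$-images by Stokes' theorem goes back to Bruinier and Funke [BF]; see also [BOR, BDE, BKvP]. Replacing a harmonic Maass form by an equivariant $V$-valued function comes from Eichler–Shimura theory. It is developed by Candelori [C], Brown [B], and, for forms with poles, Brown and Fonseca [BrF], who call such functions harmonic lifts. Lemma 3 is the usual comparison of analytic regularization with Hadamard's finite part.

### What is new

The contribution is the proof. We derive Theorem 1 from the pointwise identity (4) below, using only Taylor's formula, Laurent expansions and Green's formula. None of the results listed above is assumed. The role of the hypothesis becomes clear: without residues no logarithms appear, and the boundary term is $\varepsilon\frac{d}{d\varepsilon}$ of a Laurent series in $\varepsilon$, which has no constant term.

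The argument also covers $k=1$. In Section 6 it gives the exact error in the identity when residues are present.

## 2. The integrand is a Laplacian

In this section we work away from the singularities of $F$ and $G$. Put $f=(2i)^{-n-1}\xi F$ and $g=(2i)^{-n-1}\xi G$. Since $n$ is even, the definition of $\xi$ says that
$$\bar\partial F=\overline{f(z)}\,(z-\bar z)^n.$$
Consider the Taylor polynomial
$$
T_F(z)=\sum_{j=0}^n\frac{\partial^jF(z)}{j!}\,(X-z)^j\in V .
$$
Its derivatives are
$$
\partial T_F=\frac{\partial^{n+1}F}{n!}\,(X-z)^n,\qquad \bar\partial T_F=\bar f\,(X-\bar z)^n. \tag{2}
$$
The first formula holds because the sum telescopes. For the second, note that $\bar\partial T_F=T_{\bar\partial F}$, and that $\partial$ treats $\bar f$ and $\bar z$ as constants. The second formula shows that $\partial\bar\partial T_F=0$.

The polynomial $T_F(z_0)$ is the unique $P\in V$ with $\partial^j(F-P)(z_0)=0$ for $0\le j\le n$. If $\phi,\partial\phi,\dots,\partial^n\phi$ vanish at $\gamma z_0$, then by the product and chain rules the same derivatives of $\phi|\gamma$ vanish at $z_0$. Taking $\phi=F-P$ with $P=T_F(\gamma z_0)$ gives
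$$
T_F(\gamma z_0)|\gamma=T_F(z_0), \tag{3}
$$
where the slash acts on the variable $X$.

Define a Hermitian form on $V$ by
$$
\Big[\sum_j a_jX^j,\ \sum_j b_jX^j\Big]=\sum_{j=0}^n(-1)^j\binom nj^{-1}a_j\,\overline{b_{n-j}} .
$$
The binomial theorem gives
$$[(X-\alpha)^n,(X-\beta)^n]=(\alpha-\bar\beta)^n.$$
The form is $\Gamma$-invariant, because the powers $(X-\alpha)^n$ with $\alpha\in\mathbb H$ span $V$ and
$$
(X-\gamma\alpha)^n|\gamma=\frac{(X-\alpha)^n}{(c\alpha+d)^n},\qquad \gamma\alpha-\overline{\gamma\beta}=\frac{\alpha-\bar\beta}{(c\alpha+d)(c\bar\beta+d)} .
$$
Applying $\partial$ to (3) and using the first of these formulas also shows that $\mathcal DF$ has weight $n+2=2k$.

**Lemma 1.** *The function $h=(2i)^n[T_G,T_F]$ is $\Gamma$-invariant, and*
$$
4\,\partial\bar\partial h=y^n\left(\xi F\,\overline{\xi G}+C\,\mathcal DG\,\overline{\mathcal DF}\right). \tag{4}
$$

*Proof.* Invariance follows from (3) and the invariance of the form. Since $\partial\bar\partial$ kills $T_F$ and $T_G$, the product rule and (2) give
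$$
\partial\bar\partial[T_G,T_F]=[\bar\partial T_G,\bar\partial T_F]+[\partial T_G,\partial T_F]
=(2iy)^n\left(f\bar g+\frac{\partial^{n+1}G\;\overline{\partial^{n+1}F}}{n!^2}\right).
$$
Multiplying by $4(2i)^n$ turns the factor in front into $4^{n+1}y^n$. Finally, $4^{n+1}f\bar g=\xi F\,\overline{\xi G}$ and $4^{n+1}(2\pi)^{2n+2}/n!^2=C$. ∎

## 3. Behaviour at the singularities and the cusp

**Lemma 2.** *Let $F$ be as in Theorem 1.*

1. *Near any $p\in\mathbb H$, each coefficient of $T_F$ is a meromorphic function plus the conjugate of a meromorphic function.*
2. *$F$ has no singularities for large $y$. As $y\to\infty$ with $0\le x\le 1$, the function $T_F$ stays bounded and its first derivatives decay exponentially.*

*Moreover, $\mathcal DF\in\mathbb S_{2k}$.*

*Proof.* Suppose that $f(z)(X-z)^n$ has a holomorphic primitive $B(z)=\sum_{j=0}^nB_j(z)X^j$ on some open set. On that set put
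$$
F^-(z)=\sum_{j=0}^n\overline{B_j(z)}\,z^j,\qquad F^+=F-F^- .
$$
Then $\bar\partial F^-=\bar f\,(z-\bar z)^n=\bar\partial F$, so $F^+$ is holomorphic away from the singularities of $F$. Since $\partial\overline{B_j}=0$, we have
$$
T_F=T_{F^+}+\sum_{j=0}^n\overline{B_j}\,X^j,\qquad \mathcal DF=\mathcal DF^+ . \tag{5}
$$

On a small punctured disc about $p$, a primitive $B$ exists because $f$ is residue-free, and it is meromorphic at $p$. Both $F$ and $F^-$ are $O(|z-p|^{-N})$ for some $N$, so $F^+$ is meromorphic at $p$. Now (5) proves part 1 and shows that $\mathcal DF$ is meromorphic.

On a half-plane $y>y_0$ with $y_0$ large, $f$ is holomorphic and $O(e^{-2\pi y})$. We may therefore take $B(z)=-\int_z^{z+i\infty}f(\tau)(X-\tau)^n\,d\tau$, which decays exponentially in vertical strips. Then
$$
F^-(z)=i\int_0^\infty\overline{f(z+it)}\,(2iy+it)^n\,dt
$$
is bounded and has period $1$. The same is thus true of $F^+$. Its isolated singularities are therefore removable, and it is a power series in $e^{2\pi iz}$. By (5), $T_F$ is bounded in vertical strips and $\mathcal DF=O(e^{-2\pi y})$. Hence $\mathcal DF\in\mathbb S_{2k}$, and (2) gives the decay of the derivatives of $T_F$. ∎

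In particular, $F$ has finitely many singularities modulo $\Gamma$.

## 4. The regularization is a finite part

Let $Z\subset\Gamma\backslash\mathbb H$ be finite. Let $Y_\varepsilon$ be $\Gamma\backslash\mathbb H$ with the images of the discs $|w_p|<\varepsilon$, for $p\in Z$, removed.

**Lemma 3.** *Suppose that $Z$ contains the poles of $u,v\in\mathbb S_{2k}$. For small $\varepsilon$, the integral $\int_{Y_\varepsilon}u\bar v\,y^n\,dx\,dy$ is a multiple of $\log\varepsilon$ plus a Laurent series in $\varepsilon$. The constant term of this series is $\langle u,v\rangle$.*

*Proof.* Removing a disc about a point that is not a pole changes the integral by a power series in $\varepsilon$ without constant term. So we may assume that $Z=\{p_1,\dots,p_L\}$.

Fix a small $\delta>0$. The part of the integral in (1) over $Y_\delta$ is entire in $s$, so $Y_\delta$ contributes equally to the two constant terms. The rest of $\mathcal F$ consists of one disc or sector $|w|<\delta$ at each $p_\ell$.

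Consider the one at $p_1$. There the integrand in (1) is $|w|^{2s_1-2N}$, for some integer $N$, times a convergent power series in $w,\bar w$ that depends holomorphically on $s'=(s_2,\dots,s_L)$. Integrating first over $\arg w$ gives
$$
\int_0^\delta\sum_{m\gg-\infty}e_m(s')\,r^{m+2s_1-1}\,dr=\sum_{m\gg-\infty}e_m(s')\,\frac{\delta^{m+2s_1}}{m+2s_1},
$$
with each $e_m$ entire. The constant term at $s=0$ is
$$e_0(0)\log\delta+\sum_{m\ne0}e_m(0)\frac{\delta^m}{m}.$$
The corresponding part of the integral over $Y_\varepsilon$ is $\int_\varepsilon^\delta\sum_m e_m(0)r^{m-1}dr$. It equals this same number minus $e_0(0)\log\varepsilon+\sum_{m\neq0}e_m(0)\varepsilon^m/m$. ∎

## 5. Proof of Theorem 1

Let $Z$ consist of the singularities of $F$ and $G$ and the elliptic points, modulo $\Gamma$. Let $M_p(\varepsilon)$ be the mean value of $h$ on the circle $|w_p|=\varepsilon$.

The function $h$ is $\Gamma$-invariant, and the form $4\,\partial\bar\partial h\,dx\,dy$ does not depend on the holomorphic coordinate. So we may apply Green's formula on $Y_\varepsilon$, truncated at height $H$. The boundary at height $H$ contributes $\int_0^1h_y(x+iH)\,dx$, which tends to $0$ as $H\to\infty$ by Lemma 2(2). The boundary around $p$ is covered $\omega_p$ times by the circle $|w_p|=\varepsilon$. Hence (4) gives
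$$
\int_{Y_\varepsilon}\left(\xi F\,\overline{\xi G}+C\,\mathcal DG\,\overline{\mathcal DF}\right)y^n\,dx\,dy=-\sum_{p\in Z}\frac{2\pi}{\omega_p}\,\varepsilon M_p'(\varepsilon). \tag{6}
$$
By Lemma 3, the constant term of the left side is $\langle\xi F,\xi G\rangle+C\langle\mathcal DG,\mathcal DF\rangle$.

By Lemma 2(1), near $p$ there is a convergent expansion $h=\sum_{l,m\gg-\infty}h_{l,m}w^l\bar w^m$. Therefore
$$
M_p(\varepsilon)=\sum_m h_{m,m}\,\varepsilon^{2m},\qquad \varepsilon M_p'(\varepsilon)=\sum_m 2m\,h_{m,m}\,\varepsilon^{2m}.
$$
So the constant term of the right side of (6) is zero. This proves Theorem 1. ∎

## 6. Complement: the error term when there are residues

Bringmann and Kane show that their identity does not extend to all of $\mathbb S_{2k}$ [BK, Proposition 1.5]. Formula (6) determines the error.

**Theorem 2.** *Let $F,G$ be polar harmonic cusp forms of weight $2-2k$ with $\xi F,\xi G\in\mathbb S_{2k}$. Near each $p\in\mathbb H$ there is an expansion with coefficients in $V$,*
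$$
T_F=\kappa_{F,p}+\rho_{F,p}\log|w|^2+\sum_{\substack{m\gg-\infty\\ m\neq0}}\left(\alpha_mw^m+\beta_m\bar w^m\right), \tag{7}
$$
*where $\rho_{F,p}$ is the coefficientwise conjugate of $\operatorname{Res}_{z=p}f(z)(X-z)^n\,dz$. The same holds for $G$, and*
$$
\langle\xi F,\xi G\rangle+C\langle\mathcal DG,\mathcal DF\rangle=-4\pi(2i)^n\sum_{p\in\Gamma\backslash\mathbb H}\frac{[\rho_{G,p},\kappa_{F,p}]+[\kappa_{G,p},\rho_{F,p}]}{\omega_p}.
$$

*Proof.* Write $\rho=\rho_{F,p}$. The function $f(z)(X-z)^n-\bar\rho\,w'/w$ has no residue at $p$, so it has a meromorphic primitive $\sum_jB_jX^j$. Put
$$F^-=\sum_j\overline{B_j}\,z^j+\rho(z)\log|w|^2.$$
As in Lemma 2, $\bar\partial F^-=\bar\partial F$ and $F-F^-$ is meromorphic. Since $\partial\log|w|^2=w'/w$ is meromorphic, the product rule gives (7). By (2), $\mathcal DF$ is meromorphic. The argument at the cusp did not involve residues, so $\mathcal DF,\mathcal DG\in\mathbb S_{2k}$ and (6) still holds.

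Averaging over the circle, we obtain from (7)
$$
M_p(\varepsilon)=(2i)^n\big[\kappa_{G,p}+2\rho_{G,p}\log\varepsilon,\ \kappa_{F,p}+2\rho_{F,p}\log\varepsilon\big]+(\text{a Laurent series in }\varepsilon).
$$
So the constant term of $\varepsilon M_p'(\varepsilon)$ is $2(2i)^n\big([\rho_{G,p},\kappa_{F,p}]+[\kappa_{G,p},\rho_{F,p}]\big)$. Insert this in (6) and apply Lemma 3. ∎
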